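\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Os}{\mathscr{O}}
\newcommand{\Is}{\mathscr{I}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\condF}{\textup{(F)}}
\newcommand{\condFo}{\textup{(F$_0$)}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
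\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The non-archimedean formal principle]
{The formal principle for curves on non-archimedean surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the neighborhoods of a proper subvariety of a smooth rigid analytic
space over an algebraically closed field of characteristic zero. We prove that
Grauert's formal principle holds for every smooth curve on a smooth surface:
the formal neighborhood of the curve determines its analytic neighborhood. The
corresponding complex statement is false, and here no condition on the normal
bundle is required. We introduce the notion of asymptotic section and use it to
give a linear criterion for the formal principle along a divisor, in any
dimension. We deduce an unconditional version of Arnold's linearization theorem.
We show by examples that the principle fails for nodal curves and in
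codimension two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The classification of the neighborhoods of a compact subvariety $Y$ of a
manifold $X$ divides into two problems. The first is to classify the formal
neighborhoods, and it is governed by coherent cohomology on $Y$. The second is
to decide whether two formally isomorphic neighborhoods are analytically
isomorphic. When the answer is positive, one says that the \emph{formal
principle} holds. Over $\mathbb{C}$, it was established by H.~Grauert for
negative normal bundles \cite{Grauert}, by M.~Artin when $Y$ is a point
\cite{Artin}, and by M.~Commichau, H.~Grauert and A.~Hirschowitz under
positivity assumptions \cite{CG,Hirschowitz} (see \cite{Hwang} for more recent
results and references).

The principle already fails for smooth curves of self-intersection zero on
complex surfaces, and it does so for two unrelated reasons. If $Y$ is an
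elliptic curve whose normal bundle has degree zero and infinite order, its
neighborhood is formally linearizable. V.I.~Arnold \cite{Arnold} proved that it
is analytically linearizable under a Diophantine condition, and gave
counterexamples caused by small divisors. Non-linearizable examples exist even
on rational surfaces \cite{FT}. If the normal bundle is torsion there are no
small divisors, but a Stokes phenomenon appears. F.~Loray, O.~Thom and
F.~Touzet showed that each formal class of finite type, in the sense of T.~Ueda
\cite{Ueda}, contains an infinite-dimensional family of analytic classes
(cf.~\cite{LTT}, and \cite{LTV} for a description of the moduli).

Over a non-archimedean field, the results we know are local or concern special
curves. R.~Kiehl constructed tubular neighborhoods in the affinoid case
\cite{KiehldR}, S.~Bosch proved the analogue of Artin's theorem \cite{Bosch},
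and exceptional curves of the first kind are treated in \cite{Mitsui}. There are
also convergence theorems in one variable, for differential equations
\cite{Clark,SS} and for conjugacies between germs of maps \cite{HY,JS}. To our
knowledge, the validity of the formal principle for a curve on a
non-archimedean surface had not been decided.

In this paper we settle this question for all smooth curves. Let $K$ be an
algebraically closed field of characteristic $0$, complete for a non-trivial
non-archimedean absolute value, for instance $\mathbb{C}_p$. We say that $Y$ is
a \emph{formal fiber} if a multiple of $Y$ is the divisor of a formal function.

\begin{thmintro}[cf.~Theorem \ref{thm:main}]\label{intro:main}
Let $Y$ be a smooth connected proper curve on a smooth rigid analytic surface
$X$ over $K$. Every isomorphism from the formal neighborhood of $Y$ in $X$ to
that of another such pair $(X',Y')$ can be approximated, to any order, by
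isomorphisms of analytic neighborhoods.

If $Y^2>0$, or if $Y^2=0$ and $Y$ is not a formal fiber, then every such formal
isomorphism is itself convergent.
\end{thmintro}

Both complex obstructions therefore disappear. In particular, Arnold's theorem
holds without its Diophantine condition.

\begin{corintro}[cf.~Corollary \ref{cor:arnold}]
An elliptic curve on a smooth surface over $K$, whose normal bundle has degree
zero and infinite order, has a neighborhood isomorphic to a neighborhood of the
zero section of its normal bundle.
\end{corintro}

Here is the plan of the proof.

Section~\ref{sec:def} contains the definitions. Let $D$ be a proper divisor with
ideal $\Is$. A \emph{gauge} provides norms on all the sheaves
$\Gs\otimes\Is^n$ at once. An \emph{asymptotic section} of $\Gs$ is a sequence of
\v{C}ech $0$-cochains of these sheaves whose coboundaries are small, taken
modulo small sequences. Small means bounded after multiplication by a product
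of factors $n-m$, with $m\in\Z$. Asymptotic sections form a left exact functor.
This allows us to prove estimates that are uniform in $n$ by d\'evissage.

In Section~\ref{sec:criterion} we show that the formal principle follows from a
linear condition \condF: the leading term of an asymptotic vector field comes
from global formal vector fields (cf.~Theorem~\ref{thm:criterion}).
Section~\ref{sec:definite} verifies \condF{} in the cases without small
divisors. Together with Section~\ref{sec:torsion}, this gives the following
result, valid in any dimension.

\begin{thmintro}[cf.~Propositions \ref{prop:definite}, \ref{prop:fiber} and
\ref{prop:finite}]\label{intro:higher}
Let $D$ be a projective effective Cartier divisor in a smooth space $X$ of pure
dimension at least $2$, with conormal bundle $L$. The formal principle holds in
each of the following cases:
\begin{enumerate}[i)]
\item $L$ or $L^{-1}$ is ample;
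\item $D$ is a formal fiber;
\item $D$ is smooth and connected, $L$ is torsion, and
$H^0(D,\Theta_D\otimes L^r)=0$ for all $r$.
\end{enumerate}
\end{thmintro}

Section~\ref{sec:zero} is devoted to curves of self-intersection zero and is the
core of the paper. If $L$ has infinite order, we prove a non-archimedean form of
Ueda's lemma: the small divisor attached to $L^n$ is at least a constant times
$|n|$ (cf.~Proposition~\ref{prop:ueda}). If $L$ is torsion and the Ueda type
$q$ is finite, the term of order $n$ of a formal isomorphism is only determined
by equations of higher order. We compute the resulting indicial equation and
find that its roots are integers, so that Liouville numbers never occur.

The assumptions of Theorem~\ref{intro:main} cannot be dropped. In
Section~\ref{sec:examples} we give a counterexample for a nodal curve on a
surface and, in positive residue characteristic, one for an elliptic curve in a
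threefold. Theorem~\ref{intro:higher} covers all singular curves on surfaces
except those whose intersection form is negative semi-definite and degenerate,
and which are not formal fibers. We do not determine which of these satisfy the
principle.

Appendix~\ref{app} contains the counting lemma, in the style of C.L.~Siegel
\cite{Siegel}, that controls the accumulation of the small divisors.

\section{Definitions and notations}\label{sec:def}

The field $K$ is as in the introduction, with any residue characteristic. For
$n\in\Z$, the symbol $|n|$ denotes the absolute value of $n$ in $K$. There is
$c>0$ such that $|n|\ge n^{-c}$ and $|n!|\ge 2^{-cn}$ for all $n\ge1$. A
\emph{space} is a separated rigid analytic space over $K$, and we use freely the
basic results of \cite{BGR}. Reduced affinoid algebras carry the supremum norm,
and finite modules over affinoid algebras carry any Banach module norm. The
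letter $C$ denotes a constant, which may change from line to line but never
depends on the order $n$.

\subsection{Formal neighborhoods and tubes}

Let $X$ be a smooth space and let $Y\subset X$ be a closed subspace, proper over
$K$, with ideal $\Is$. The \emph{formal neighborhood} $\hX$ is the system of the
subspaces defined by the powers of $\Is$. A \emph{neighborhood} of $Y$ is an
admissible open subset containing $Y$. If $(X',Y')$ is another such pair, a
\emph{formal isomorphism} $f\colon\hX\to\hX'$ is a compatible system of
isomorphisms between these subspaces. It is \emph{convergent} if it is induced
by an isomorphism between neighborhoods of $Y$ and $Y'$.

\begin{definition}[Formal principle]
The pair $(X,Y)$ satisfies the \emph{formal principle} if, for every pair
$(X',Y')$, every formal isomorphism $f\colon\hX\to\hX'$ and every $m\ge1$, there
is a convergent formal isomorphism congruent to $f$ modulo $\Is^m$. It satisfies
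the formal principle \emph{with convergence} if every such $f$ is convergent.
\end{definition}

Until Section~\ref{sec:examples}, the space $X$ has pure dimension $d\ge2$ and
the subspace is an effective Cartier divisor $D$. We denote by $\Theta$ the
tangent sheaf of $X$ and we set $L:=\Is/\Is^2$. To prove the formal principle we
may replace $D$ by a multiple.

A \emph{chart} is an affinoid domain $U\subset X$ on which $\Is$ has a generator
$u$. Its \emph{tubes} are the subdomains $\{|u|\le r\}$, with $r\in|K^\times|$.
To \emph{shrink} $U$ is to replace it by a tube. This does not change the Banach
algebras $\Os(U)/u^n$, up to equivalence of norms. Rational coverings of
$U\cap D$ lift to rational coverings of a tube. Hence any admissible covering of
$D$ is refined by the traces of finitely many charts.

\begin{lemma}\label{lem:tubes}
Let $U$ be a chart.
\begin{enumerate}[i)]
\item Every admissible open subset of $U$ containing $U\cap D$ contains a tube.
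\item If $W\to U$ is an \'etale morphism of affinoids, every section over
$U\cap D$ extends to a section over a tube.
\item Let $f\colon\hX\to\hX'$ be a formal isomorphism. Assume that $D$ is covered
by finitely many charts $U_i$ on which $f$ is induced by morphisms $U_i\to X'$.
Then $f$ is convergent.
\end{enumerate}
\end{lemma}
\begin{proof}
Item i) is \cite[Lemma 2.3]{Kisin}.

For ii), write $\Os(W)=\Os(U)\langle t_1,\dots,t_s\rangle/(P_1,\dots,P_s)$ with
invertible Jacobian determinant (cf.~\cite[Proposition 1.7.1]{Huber}), and lift
the section to $a\in\Os(U)^s$. By i), on a tube we have $|a|\le1$ and the
Jacobian matrix at $a$ is invertible. Shrinking further does not increase the
norm of its inverse, and it makes $P(a)\in u\,\Os(U)^s$ arbitrarily small.
Newton's iteration then converges to a root congruent to $a$ modulo $u$.

For iii), note that two morphisms from a smooth affinoid which agree formally
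along $D$ agree on the connected components meeting $D$, by Krull's theorem.
By i), the given morphisms glue after shrinking, to an \'etale morphism $F$.
Cover $D'$ by finitely many charts $U'$ such that $f^{-1}(U'\cap D')$ lies in
some $U_i$. By ii), applied to $U_i\cap F^{-1}(U')\to U'$, the inverse $f^{-1}$
is induced by a morphism on a tube of $U'$. These morphisms glue in the same
way to a morphism $F'$, and both composites of $F$ and $F'$ are the identity on
smaller neighborhoods.
\end{proof}

We will use ii) in the following form. Let $z\colon V\to\mathbb{A}^N$ be \'etale,
with $V$ affinoid, and let $g\colon U\cap D\to V$ be a morphism. For every lift
$h\in\Os(U)^N$ of $z\circ g$, there is an extension $G$ of $g$ to a tube such
that $z\circ G=h$. In particular, if $U\cap D$ admits \'etale coordinates, some
tube admits a retraction onto $U\cap D$.

\subsection{Gauges}

\begin{definition}[Gauge]\label{def:gauge}
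A \emph{gauge} consists of finitely many charts $U_i$ covering $D$ and of
generators $e_{i,n}$ of $\Is^n$ on $U_i$, for $n\ge0$, with $e_{i,0}=1$, such
that the families of units
\begin{equation}
e_{i,n}/e_{j,n}\in\Os(U_{ij})\qquad\text{and}\qquad
(e_{i,m}\,e_{i,n}/e_{i,m+n})^{\pm1}\in\Os(U_i)
\end{equation}
are bounded independently of $m$ and $n$. Here $U_{ij}:=U_i\cap U_j$.
\end{definition}

A gauge may be \emph{refined}, by restricting it to finitely many affinoid
subdomains of the $U_i$ which still cover $D$.

\begin{example}\label{ex:periodic}
Let $e\ge1$. Let $u_i$ and $t_i$ be generators of $\Is$ and $\Is^e$ on $U_i$ such
that $|t_i/t_j|=1$ on $U_{ij}\cap D$. By Lemma~\ref{lem:tubes}, the same equality
holds on $U_{ij}$ after shrinking. We then obtain a gauge by setting
$e_{i,em+r}:=t_i^mu_i^r$ for $0\le r<e$.
\end{example}

\subsection{Asymptotic sections}

We fix a gauge. In this section $\Gs$ is a coherent sheaf killed by a power of
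$\Is$. We denote by $C^\bullet(\Gs)$ its \v{C}ech complex for the family
$(U_i)$, with $(\delta\eta)_{ij}=\eta_i-\eta_j$.

\begin{lemma}\label{lem:closed}
The image of $\delta\colon C^0(\Gs)\to C^1(\Gs)$ is closed. There is $C$ such
that, for each $\eta\in C^0(\Gs)$, some global section $s$ satisfies
$\|\eta-s\|\le C\|\delta\eta\|$.
\end{lemma}
\begin{proof}
By Kiehl's finiteness theorem \cite{KiehlEnd}, the image has finite codimension
in the Banach space of cocycles. Both claims follow from the open mapping
theorem.
\end{proof}

Set $\Gs[n]:=\Gs\otimes\Is^n$. If $W\subset U_i$ is an affinoid subdomain, we
define the norm of a section of $\Gs[n]$ over $W$ as that of its quotient by
$e_{i,n}$. Another choice of $i$ changes it by a factor bounded independently of
$n$.

\begin{definition}[Asymptotic sections]
A sequence $(x_n)_{n\ge0}$ of elements of normed spaces is \emph{tame} if
$|P(n)|\cdot\|x_n\|$ is bounded, for some monic polynomial $P$ with all its
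roots in $\Z$. The space of \emph{asymptotic sections} of $\Gs$ is
\begin{equation}
\As(\Gs)\;:=\;
\frac{\{(\eta_n)\in\prod_nC^0(\Gs[n])\ \text{ such that $(\delta\eta_n)$ is tame}\}}
{\{\text{tame sequences}\}}\;.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:as}
The functor $\As$ is left exact and does not change when the gauge is refined.
The shift of the index gives an isomorphism $\As(\Gs[1])\cong\As(\Gs)$.
\end{lemma}
\begin{proof}
For a Banach space $V$, let $V^\natural$ be the space of sequences in $V$ modulo
the tame ones. By the open mapping theorem, $V\mapsto V^\natural$ preserves
short exact sequences, hence bounded exact complexes. For an affinoid subdomain
$W\subset U_i$, let $\Gs^\natural(W)$ be the quotient of $\prod_n\Gs[n](W)$ by
the tame sequences. Division by $e_{i,n}$ identifies it with $\Gs(W)^\natural$.
It is therefore exact in $\Gs$. By Tate's acyclicity theorem, it satisfies the
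sheaf axiom for finite families of affinoid subdomains covering $W\cap D$. The
first two claims follow, since $\As(\Gs)$ is the kernel of
$\prod_i\Gs^\natural(U_i)\to\prod_{i,j}\Gs^\natural(U_{ij})$. The last one holds
because $(e_{i,1}e_{i,n}/e_{i,n+1})^{\pm1}$ is bounded and tameness is invariant
under shifts.
\end{proof}

\section{A criterion for the formal principle}\label{sec:criterion}

In this section we reduce the formal principle to a property of the tangent
sheaf. A formal isomorphism is corrected, order by order, by flows of formal
vector fields, so that its coefficients become almost as small as possible.

\subsection{The linear condition}

\begin{definition}[Conditions \condF{} and \condFo]
A gauge satisfies \condF{} if, for some $k\ge1$, every element of the image of
\begin{equation}\label{eq:F}
\As(\Theta/\Is^k\Theta)\longrightarrow\As(\Theta/\Is\Theta)
\end{equation}
is represented by a sequence of global formal vector fields
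$v_n\in H^0(\hX,\Is^n\Theta)$. It satisfies \condFo{} if the map \eqref{eq:F} is
zero for some $k$.
\end{definition}

\begin{lemma}\label{lem:estimate}
Assume \condF. There are integers $k,n_1\ge1$, a constant $C$, and a monic
polynomial $P$ whose roots are integers $\le k$, with the following property.
For all $n\ge n_1$ and all $\theta\in C^0(\Is^n\Theta/\Is^{n+k}\Theta)$, there is
$v\in H^0(\hX,\Is^n\Theta)$ such that
\begin{equation}\label{eq:linear}
\|(\theta-v)\bmod\Is^{n+1}\Theta\|\;\le\;C\,|P(n)|^{-1}\,\|\delta\theta\|\;.
\end{equation}
Under \condFo{} one may take $v=0$.
\end{lemma}
\begin{proof}
Let $V_n\subset C^0(\Is^n\Theta/\Is^{n+1}\Theta)$ be the image of
$H^0(\hX,\Is^n\Theta)$, or set $V_n:=0$ under \condFo. It is finite-dimensional,
hence closed. Let $\kappa_n\in[0,+\infty]$ be the supremum of
$\dist(\bar\theta,V_n)$ over all $\theta$ with $\|\delta\theta\|\le1$, where
$\bar\theta:=\theta\bmod\Is^{n+1}\Theta$. Choose $\theta_n$ with
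$\|\delta\theta_n\|\le1$ and $\dist(\bar\theta_n,V_n)\ge\min(\kappa_n/2,2^n)$.

The sequence $(\theta_n)$ defines an asymptotic section. By assumption,
$|P(n)|\min(\kappa_n/2,2^n)$ is bounded for some $P$. Since $|P(n)|^{-1}$ has
polynomial growth, we get $\kappa_n\le C|P(n)|^{-1}$ for large $n$, and
\eqref{eq:linear} follows by homogeneity. The estimate remains true for larger
$k$, so we may take $k$ larger than the roots of $P$.
\end{proof}

\subsection{Approximation of formal isomorphisms}

\begin{theorem}\label{thm:criterion}
If $(X,D)$ admits a gauge satisfying \condF, then it satisfies the formal
principle. If the gauge satisfies \condFo, the principle holds with convergence.
\end{theorem}
\begin{proof}
Let $f\colon\hX\to\hX'$ be a formal isomorphism and let $m\ge1$.

\smallskip
\emph{Step 1: The gluing equation.}
Refine the gauge so that $f(U_i\cap D)$ lies in an affinoid domain
$U'_i\subset X'$ with \'etale coordinates $z_i\colon U'_i\to\mathbb{A}^d$. Take
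$k,n_1,P$ as in Lemma~\ref{lem:estimate} and fix $n_0>\max(k,n_1,m)$. Choose
$x_i\in\Os(U_i)^d$ congruent to $z_i\circ f$ modulo $\Is^{n_0}$. By
Lemma~\ref{lem:tubes}, after shrinking we may assume that:
\begin{itemize}
\item $x_i$ is a system of \'etale coordinates on $U_i$;
\item $x_i=z_i\circ F_i$, for a morphism $F_i\colon U_i\to U'_i$ congruent to $f$
modulo $\Is^{n_0}$;
\item $F_j(U_{ij})\subset U'_i\cap U'_j$ for all $i,j$.
\end{itemize}
Shrinking only affects the constant $C$ in \eqref{eq:linear}. The charts remain
fixed until the end of Step~3.

For a formal isomorphism $g$ congruent to $f$ modulo $\Is^{n_0}$, set
$\xi_i(g):=z_i\circ g-x_i$. Taylor's formula for $z_i$ in the coordinates $z_j$
gives, on the formal completion of $U_{ij}$,
\begin{equation}\label{eq:gluing}
\xi_i(g)=\Phi_{ij}(\xi_j(g))\;,\qquad
\Phi_{ij}(\xi):=\sum_{\alpha\in\mathbb{N}^d}\Phi_{ij,\alpha}\,\xi^\alpha\;,
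\end{equation}
where $\Phi_{ij,0}=z_i\circ F_j-x_i$ and
$\Phi_{ij,\alpha}=\frac1{\alpha!}(\partial_{z_j}^\alpha z_i)\circ F_j$ for
$\alpha\ne0$. The derivations $\partial_{z_j}$ are bounded, so
$\|\Phi_{ij,\alpha}\|\le C^{|\alpha|+1}$. Since $\Phi_{ij,0}$ vanishes modulo
$\Is^{n_0}$ and $n_0>k$, the linear part of $\Phi_{ij}$ is congruent modulo
$\Is^k$ to the Jacobian matrix $\partial x_i/\partial x_j$.

\smallskip
\emph{Step 2: The induction.}
For $n\ge n_0$ we construct formal isomorphisms $g_n$, with $g_{n_0}=f$, and
elements $\xi_{i,n}\in\Os(U_i)^d$ such that
\begin{equation}\label{eq:induction}
\xi_i(g_n)\;\equiv\;\sigma_{i,n}:=\sum_{n_0\le l<n}\xi_{i,l}\,e_{i,l}
\pmod{\Is^n}\;.
\end{equation}
Assume that \eqref{eq:induction} holds for $n$. Let $\theta_i$ be the formal
vector field on $U_i$ defined by $\theta_i(x_i)=\xi_i(g_n)-\sigma_{i,n}$. It is a
section of $\Is^n\Theta$. The product of a component of $\theta_j(x_j)$ with an
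element of $\Is^{n_0}$ vanishes modulo $\Is^{n+k}$. Hence \eqref{eq:gluing} gives
\begin{equation}\label{eq:error}
(\theta_i-\theta_j)(x_i)\;\equiv\;E_{ij}:=\Phi_{ij}(\sigma_{j,n})-\sigma_{i,n}
\pmod{\Is^{n+k}}\;.
\end{equation}
In particular $E_{ij}$ vanishes modulo $\Is^n$.

Let $v$ be given by Lemma~\ref{lem:estimate} for the cochain
$\theta=(\theta_i)$. Since $n\ge2$, the series $\exp(-v)$ defines an automorphism
of $\hX$. Set $g_{n+1}:=g_n\circ\exp(-v)$. Then $g_{n+1}\equiv g_n$ modulo
$\Is^n$, and
\begin{equation}
\xi_i(g_{n+1})\;\equiv\;\sigma_{i,n}+(\theta_i-v)(x_i)\pmod{\Is^{n+1}}\;.
\end{equation}
We take for $\xi_{i,n}$ a lift of $(\theta_i-v)(x_i)/e_{i,n}$ modulo $\Is$. By
the open mapping theorem, \eqref{eq:linear} and \eqref{eq:error}, we may choose
it so that
\begin{equation}\label{eq:xin}
\|\xi_{i,n}\|\;\le\;C\,|P(n)|^{-1}\,
\max_{i',j}\|E_{i'j}/e_{j,n}\bmod\Is^k\|\;.
\end{equation}

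\emph{Step 3: The majorant.}
Set $a_n:=\max(1,\max_i\|\xi_{i,n}\|)$. Expanding $E_{ij}$ and using
Definition~\ref{def:gauge}, we may write
$E_{ij}\equiv\sum_{l<n+k}\beta_l\,e_{j,l}$ modulo $\Is^{n+k}$, with
$\beta_l\in\Os(U_{ij})^d$ and
\begin{equation}
\|\beta_l\|\;\le\;\max\bigl\{C^{s+1}a_{l_1}\cdots a_{l_s}\ :\ s\ge0,\quad
n_0\le l_1,\dots,l_s<n,\quad l_1+\dots+l_s=l\bigr\}\;.
\end{equation}
For $l\le n$, the partial sum $\sum_{l'<l}\beta_{l'}e_{j,l'}$ vanishes modulo
$\Is^l$, because $E_{ij}$ does. Write it as $\gamma_l\,e_{j,l}$. Then
$\gamma_0=0$ and $\gamma_{l+1}\cdot(e_{j,l+1}/e_{j,l})=\gamma_l+\beta_l$. The
multiplication by $e_{j,1}$ on $\Os(U_{ij})$ is injective with closed image,
so $\|\gamma_{l+1}\|\le C\max(\|\gamma_l\|,\|\beta_l\|)$. It follows that the
last norm in \eqref{eq:xin} is at most $\max_{l<n+k}C^{n+k-l}\|\beta_l\|$. We
obtain a constant $C_1\ge1$ such that
\begin{equation}\label{eq:majorant}
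a_n\;\le\;C_1\,|P(n)|^{-1}\,\max\;
C_1^{\,n+k-(l_1+\dots+l_s)}\,(C_1a_{l_1})\cdots(C_1a_{l_s})\;,
\end{equation}
where the maximum is over $s\ge0$ and $n_0\le l_1,\dots,l_s<n$ with
$l_1+\dots+l_s\le n+k$.

Set $\nu:=n-k$ and $\nu_r:=l_r-k$. We have $1\le\nu_r<\nu$ and
$\nu_1+\dots+\nu_s\le\nu$: this is clear for $s\le1$, and for $s\ge2$ the sum is
at most $n+k-2k$. Moreover $n+k-\sum_rl_r\le\nu-\sum_r\nu_r+2k$. Put
$A_\nu:=C_1a_{\nu+k}$ for $\nu\ge n_0-k$, and $A_\nu:=1$ for smaller $\nu$. This
sequence satisfies the assumption of Lemma~\ref{lem:siegel}, with
$Q(T)=P(T+k)$ and $B=C_1^{2k+2}$. Hence $a_n\le C^n$.

\smallskip
\emph{Step 4: Conclusion.}
The $g_n$ converge $\Is$-adically to a formal isomorphism $g$, congruent to $f$
modulo $\Is^{n_0}$, such that $\xi_i(g)=\sum_n\xi_{i,n}e_{i,n}$. On the tube
$\{|e_{i,1}|\le r\}$ we have $\|e_{i,n}\|\le(Cr)^n$, so this series converges
for small $r$. By Lemma~\ref{lem:tubes}, $g$ is convergent. Under \condFo{} all
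the fields $v$ are zero, and $g=f$.
\end{proof}

\section{Definite normal bundles and formal fibers}\label{sec:definite}

In this section $D$ may be singular and non-reduced, and $d$ is arbitrary.

\subsection{Ample normal or conormal bundle}

Let $Z_0,\dots,Z_N$ be homogeneous coordinates on $\PP^N$, with $N\ge1$. Consider
the covering by the affinoids $V_a:=\{|Z_a|=\max_b|Z_b|\}$. If $\Hs$ is a vector
bundle, we define the norm of a section of $\Hs(m)$ on $V_a$ by dividing it by
$Z_a^m$.

\begin{lemma}\label{lem:proj}
There is $C$ such that, for all $m\in\Z$ and all $0$-cochains $\eta$ of
$\Hs(m)$, some global section $s$ of $\Hs(m)$ satisfies
$\|\eta-s\|\le C\|\delta\eta\|$.
\end{lemma}
\begin{proof}
Assume first that $\Hs=\Os$, and expand each $\eta_a$ in Laurent monomials of
degree $m$. The coefficients of a given monomial in the various $\eta_a$ differ
by at most $\|\delta\eta\|$. A monomial with a negative exponent is absent from
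at least one $\eta_a$. We may therefore take for $s$ the polynomial part of
$\eta_0$. This proves the claim for direct sums of line bundles.

In general, dualizing a presentation of $\Hs^\vee$ gives an exact sequence
$0\to\Hs\to\Es^0\xrightarrow{M}\Es^1$, where $\Es^0$ and $\Es^1$ are direct sums
of line bundles. There is a global section $s$ of $\Es^0(m)$ with
$\|\eta-s\|\le C\|\delta\eta\|$, and then $\|Ms\|\le C\|\delta\eta\|$. The matrix
$M$ of homogeneous polynomials defines a map of finite free modules over
$K\langle Z_0,\dots,Z_N\rangle$, and such a map is strict. Hence $Ms=Ms'$ with
$\|s'\|\le C\|\delta\eta\|$. We may replace $s'$ by its homogeneous component of
the same degree as $s$. Then $s-s'$ is the required section.
\end{proof}

\begin{proposition}\label{prop:definite}
Assume that $D$ is projective. If $L$ is ample, then $(X,D)$ satisfies the formal
principle. If $L^{-1}$ is ample, it satisfies the formal principle with
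convergence.
\end{proposition}
\begin{proof}
Let $\eps=\pm1$ be such that $L^\eps$ is ample. There are $e\ge1$ and a finite
morphism $\pi\colon D\to\PP^{d-1}$ with $L^e\cong\pi^*\Os(\eps)$. It is flat,
because $D$ is Cohen--Macaulay of pure dimension $d-1$. Choose charts with
$\pi(U_i\cap D)\subset V_{a(i)}$, and generators $t_i$ of $\Is^e$ lifting
$Z_{a(i)}^\eps$. We use the gauge of Example~\ref{ex:periodic}.

For $0\le r<e$, set $\Hs_r:=\pi_*(\Theta_{|D}\otimes L^r)$. The direct image of
$\Theta_{|D}[em+r]$ is $\Hs_r(\eps m)$, with uniformly equivalent norms. As in
the proof of Lemma~\ref{lem:as}, Tate's theorem allows us to compute
$\As(\Theta_{|D})$ with the affinoid covering $(\pi^{-1}V_a)$. By
Lemma~\ref{lem:proj}, each of its elements is represented by a sequence of
global sections of the sheaves $\Theta_{|D}\otimes L^n$.

If $\eps=-1$, these sections vanish for large $n$, so \condFo{} holds with
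$k=1$. If $\eps=1$, we have $H^1(D,\Theta_{|D}\otimes L^n)=0$ for large $n$. The
sections then lift to $H^0(\hX,\Is^n\Theta)$, so \condF{} holds with $k=1$. We
conclude by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{corollary}\label{cor:singular}
Let $Y$ be a reduced connected projective curve on a smooth surface $X$. If its
intersection form is negative definite, the formal principle holds. If the form
is not negative semi-definite, the principle holds with convergence.
\end{corollary}
\begin{proof}
The largest eigenvalue of the intersection matrix is not zero. By the
Perron--Frobenius theorem, it has an eigenvector with positive entries. A
multiple of a close rational vector gives a divisor $D$, with support $Y$, whose
intersection numbers with all the components have the sign of this eigenvalue.
Proposition~\ref{prop:definite} applies to $D$.
\end{proof}

\subsection{Formal fibers}

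\begin{proposition}\label{prop:fiber}
If some power of $\Is$ is generated on $\hX$ by a global formal function $t$,
then $(X,D)$ satisfies the formal principle.
\end{proposition}
\begin{proof}
We may assume that $t$ generates $\Is$. Choose $t_i\in\Os(U_i)$ congruent to $t$
modulo $\Is^2$, and use the gauge $e_{i,n}=t_i^n$. Modulo $\Is^k$ the element
$t/t_i-1$ is nilpotent, so the powers $(t/t_i)^n$, $n\in\Z$, are bounded.
Division by $t^n$ therefore identifies all the complexes
$C^\bullet((\Theta/\Is^k\Theta)[n])$ with $C^\bullet(\Theta/\Is^k\Theta)$, with
uniformly equivalent norms. By Lemma~\ref{lem:closed}, each element of
$\As(\Theta/\Is^k\Theta)$ is represented by a sequence $(t^ns_n)$ with
$s_n\in H^0(X,\Theta/\Is^k\Theta)$.

These spaces are finite-dimensional, so they satisfy the Mittag-Leffler
condition. For large $k$, the image of $H^0(X,\Theta/\Is^k\Theta)$ in
$H^0(X,\Theta/\Is\Theta)$ is thus equal to that of $H^0(\hX,\Theta)$. This
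proves \condF.
\end{proof}

\section{Curves of self-intersection zero}\label{sec:zero}

From now on the divisor is smooth and connected. We denote it by $Y$ and we set
$Y_i:=U_i\cap Y$ and $Y_{ij}:=U_{ij}\cap Y$. We have the exact sequence
\begin{equation}\label{eq:normal}
0\to\Theta_Y\to\Theta/\Is\Theta\to L^{-1}\to0\;.
\end{equation}

\subsection{Normal bundles of infinite order}

Assume that $Y$ is a curve and that $L$ has degree zero and infinite order. In
this section, points and open subsets of $Y$ are those of the associated
Berkovich curve.

\begin{lemma}\label{lem:flat}
There is a continuous metric on $L$ such that $\log|s|$ is harmonic, for every
nowhere vanishing section $s$ of a power of $L$ on an open subset. There is a
gauge whose norms on the complexes $C^\bullet(L^n)$ are uniformly equivalent to
the supremum norms for this metric.
\end{lemma}
\begin{proof}
Choose a strictly semistable model of $Y$ to which $L$ extends. The curvature of
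the associated metric is a measure of total mass zero on the vertices of the
skeleton. It is therefore the Laplacian of a function on the skeleton that is
affine on the edges. Correcting the metric by this function, composed with the
retraction onto the skeleton, gives a metric of curvature zero. The first claim
is then the Poincar\'e--Lelong formula (cf.~\cite{Thuillier,BPR}).

Cover the model by affine formal open subsets which trivialize the extension of
$L$, have connected special fiber with at most one node, and are \'etale over a
formal scheme $\{xy=\varpi\}$, with $0<|\varpi|\le1$. On the generic fiber $Y_i$
of such a subset, the function $x_i:=x$ is a unit and an \'etale coordinate.
Moreover $L$ has a generator $u_i$ with $|u_i|=c_i|x_i|^{b_i}$, for some real
numbers $c_i>0$ and $b_i$. After refining, we may assume that $Y_i$ is the trace
of a chart $U_i$, and that $x_i$ and $u_i$ lift to a unit and to a generator of
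$\Is$. Choose $\gamma_{i,n}\in K$ with $1\le|\gamma_{i,n}|\,c_i^n\le2$ and
$\gamma_{i,0}=1$, and set
\begin{equation}
e_{i,n}\;:=\;\gamma_{i,n}\,x_i^{-\lfloor nb_i\rfloor}\,u_i^n\;.
\end{equation}
On $Y_i$, the norm of $e_{i,n}$ in $L^n$ stays between two positive constants.
The units $(e_{i,m}e_{i,n}/e_{i,m+n})^{\pm1}$ are bounded, and $e_{i,n}/e_{j,n}$
is bounded on $Y_{ij}$.

It remains to bound $e_{i,n}/e_{j,n}$ on $U_{ij}$. After shrinking, there is a
retraction $\rho\colon U_{ij}\to Y_{ij}$, and $|h|=|h\circ\rho|$ on $U_{ij}$ for
each of the three units $h=x_i$, $x_j$, $u_i/u_j$ (cf.~Lemma~\ref{lem:tubes}).
The claim follows, since $e_{i,n}/e_{j,n}$ is a constant times a monomial in
these units.
\end{proof}

The next statement replaces Ueda's lemma \cite{Ueda}, in which the distance from
$L^n$ to the origin of the Jacobian appears instead of $|n|$. We use the
supremum norms.

\begin{proposition}\label{prop:ueda}
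There is $c>0$ such that $\|\delta\eta\|\ge c\,|n|\cdot\|\eta\|$ for all $n\ge1$
and all $\eta\in C^0(L^n)$.
\end{proposition}
\begin{proof}
Let $C_0\ge1$ be the constant of Lemma~\ref{lem:closed} for $\Os_Y$. Fix $\eps>0$
such that $C_0\eps$ is smaller than the radius of convergence of the exponential.
Call $\eta\in C^0(L^n)$ an \emph{almost section} if $\eta\ne0$ and
$\|\delta\eta\|\le\eps\|\eta\|$. It is enough to consider almost sections.

We first show that $|\eta_i|=\|\eta\|$ everywhere on $Y_i$. Let $S$ be the set of
points $y$ such that $|\eta_i(y)|=\|\eta\|$ for one, hence for every, index $i$
with $y\in Y_i$. It is closed and non-empty. Let $y\in S$. The image of the local
ring is dense in the completed residue field at $y$. So there is a section $s$ of
$L^n$ on an open neighborhood of $y$ with $|(s-\eta_i)(y)|<\|\eta\|$, for one
and hence for every such $i$. By continuity, on a smaller neighborhood we have
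$|s-\eta_i|<|s|$ wherever $\eta_i$ is defined, and then
$|s|=|\eta_i|\le\|\eta\|$. The harmonic function $\log|s|$ has a maximum at $y$,
so it is constant near $y$. Hence $S$ is open, and $S=Y$.

We may thus write $\eta_i/\eta_j=\exp(\zeta_{ij})$, where $\zeta$ is a cocycle of
$\Os_Y$ with $\|\zeta\|=\|\delta\eta\|/\|\eta\|$. Fix once and for all an almost
section $\eta'$ of some $L^{n'}$, with cocycle $\zeta'$ (if there is none, there
is nothing to prove). The class $[\zeta']\in H^1(Y,\Os_Y)$ is not zero. Otherwise
$\zeta'=\delta b$ with $\|b\|\le C_0\eps$, and the $\eta'_i\exp(-b_i)$ would
trivialize $L^{n'}$.

The functions $h_i:=\eta_i^{n'}/(\eta'_i)^n$ have the same constant absolute
value, and $h_i/h_j=\exp(n'\zeta_{ij}-n\zeta'_{ij})$. So
$\|\delta h\|\le\eps\|h\|$, and there is $\gamma\in K^\times$ with
$\|h/\gamma-1\|\le C_0\eps$. It follows that
$n'\zeta-n\zeta'=\delta\log(h/\gamma)$. For the quotient norm on $H^1(Y,\Os_Y)$,
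we obtain
\begin{equation}
|n|\cdot\|[\zeta']\|\;=\;|n'|\cdot\|[\zeta]\|\;\le\;\|\delta\eta\|/\|\eta\|\;.
\end{equation}
The claim follows.
\end{proof}

\begin{corollary}\label{cor:nontorsion}
The pair $(X,Y)$ satisfies the formal principle with convergence.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:ueda} we have $\As(\Os_Y)=0$, hence $\As(L^{-1})=0$. The
genus of $Y$ is positive, since $L$ is not trivial, and a non-zero regular
$1$-form embeds $\Theta_Y$ into $\Os_Y$. By \eqref{eq:normal} and left exactness,
$\As(\Theta/\Is\Theta)=0$. This is \condFo{} with $k=1$.
\end{proof}

\subsection{Torsion normal bundles}\label{sec:torsion}

In this section $Y$ has any dimension, and $L$ has finite order $e$. We recall
Ueda's construction \cite{Ueda}. Choose generators $t_i$ of $\Is^e$ lifting a
trivialization of $L^e$, and write
\begin{equation}
t_i/t_j\;=\;1+\tau_{ij}\;,\qquad\tau_{ij}\in\Is^q(U_{ij})\;,\quad q\ge1\;.
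\end{equation}
The $\tau_{ij}$ define a class $[\tau]\in H^1(Y,L^q)$. If it vanishes, then
$\tau\equiv\delta b$ modulo $\Is^{q+1}$ with $b_i\in\Is^q(U_i)$. Replacing $t_i$
by $t_i(1-b_i)$ and shrinking, we may increase $q$. If this process never stops,
the $t_i$ converge $\Is$-adically to a global generator of $\Is^e$, and $Y$ is a
formal fiber.

We now assume that the process stops, so that $[\tau]\ne0$. We say that $Y$ is
\emph{of finite type}. We use the gauge of Example~\ref{ex:periodic}. Division by
powers of $t_i$ identifies each complex $C^\bullet(L^n)$ with one of the $e$
complexes $C^\bullet(L^r)$, $0\le r<e$.

For $\mu\in\Z$ and a $0$-cochain of functions $h$, set
\begin{equation}
(\delta_\mu h)_{ij}\;:=\;h_i-\Bigl(1+\frac\mu e\,\tau_{ij}\Bigr)h_j\;.
\end{equation}
If $e$ divides $m\in\Z$, the cochain $t^{m/e}:=(t_i^{m/e})$ satisfies the
indicial relation
\begin{equation}\label{eq:indicial}
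(\delta_\mu t^{m/e})_{ij}\;\equiv\;\frac{m-\mu}e\,\tau_{ij}\,t_j^{m/e}
\pmod{\Is^{m+q+1}}\;.
\end{equation}

\begin{lemma}\label{lem:functions}
Let $h_n\in C^0(\Is^n/\Is^{n+q+1})$ be such that $(\delta_\mu h_n)$ is tame. Then
the sequence $(h_n\bmod\Is^{n+1})$ is tame.
\end{lemma}
\begin{proof}
We claim that for $0\le l\le q$, up to a tame sequence,
\begin{equation}\label{eq:layers}
h_n\;=\;\sum_{0\le l'<l}c_{n,l'}\,t^{(n+l')/e}+\beta_n\;,\qquad
\beta_n\in C^0(\Is^{n+l}/\Is^{n+q+1})\;,
\end{equation}
where $c_{n,l'}\in K$, and the corresponding term is omitted unless $e$ divides
$n+l'$. This is trivial for $l=0$. Assume it for some $l<q$. By
\eqref{eq:indicial}, the image of $\beta_n$ in $C^0(L^{n+l})$ has tame
coboundary. We have $H^0(Y,\Os_Y)=K$ and $H^0(Y,L^r)=0$ for $0<r<e$. By
Lemma~\ref{lem:closed}, this image equals $c_{n,l}\,t^{(n+l)/e}$ up to a tame
sequence. Tame sequences lift to tame sequences, and the claim follows for
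$l+1$.

We apply $\delta_\mu$ to \eqref{eq:layers} with $l=q$, for $n$ divisible by $e$.
The terms with $l'\ge1$ vanish modulo $\Is^{n+q+1}$. Hence
\begin{equation}
\frac{n-\mu}e\,c_{n,0}\,\tau+\delta(\beta_n/t^{n/e})
\end{equation}
is a tame sequence of cocycles of $L^q$. Its image in the normed space
$H^1(Y,L^q)$ is tame too. Since $[\tau]\ne0$, the sequence $((n-\mu)c_{n,0})$ is
tame, and so is $(c_{n,0})$.
\end{proof}

\begin{proposition}\label{prop:finite}
Assume that $Y$ is of finite type and that $H^0(Y,\Theta_Y\otimes L^r)=0$ for all
$r$. Then $(X,Y)$ satisfies the formal principle with convergence.
\end{proposition}
\begin{proof}
We prove \condFo{} with $k=q+1$. Consider an element of
$\As(\Theta/\Is^{q+1}\Theta)$, and let $(\theta_i)$ be its term of index $n\ge1$.
Set $h_i:=\theta_i(t_i)/t_i$, which is a section of $\Is^{n-1}/\Is^{n+q}$. We
have
\begin{equation}\label{eq:hi}
h_i-h_j\;=\;\frac{(\theta_i-\theta_j)(t_i)}{t_i}
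+\frac{\theta_j(\tau_{ij})}{1+\tau_{ij}}\;.
\end{equation}
If $u$ generates $\Is$ on $U_{ij}$, then
$\theta_j(\tau_{ij})\equiv q\,\tau_{ij}\,\theta_j(u)/u$ modulo $\Is^{n+q}$, and
$h_j\equiv e\,\theta_j(u)/u$ modulo $\Is^n$. The last term of \eqref{eq:hi} is
therefore $\frac qe\tau_{ij}h_j$ modulo $\Is^{n+q}$. It follows that the
cochains $\delta_qh$ form a tame sequence.

By Lemma~\ref{lem:functions}, so do the cochains $h\bmod\Is^n$. This means that
our element has image zero in $\As(L^{-1})$. By \eqref{eq:normal}, its image in
$\As(\Theta/\Is\Theta)$ lies in $\As(\Theta_Y)$. This space is zero, by
Lemma~\ref{lem:closed} applied to the sheaves $\Theta_Y\otimes L^r$.
\end{proof}

\subsection{Elliptic curves of finite type}

We keep the notation of Section~\ref{sec:torsion} and assume that $Y$ is an
elliptic curve of finite type. Proposition~\ref{prop:finite} does not apply,
because of the translations. The space $H^1(Y,L^m)$ has dimension $1$ if $e$
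divides $m$, and it is zero otherwise. In particular $e$ divides $q$.

The following forms were found over $\mathbb{C}$ by Loray, Thom and Touzet
\cite{LTT}. We give a construction that does not use periods.

\begin{lemma}\label{lem:forms}
There are $\omega_1,\omega_2\in H^0(\hX,\Is^{-q-1}\Omega^1_X)$ such that
$\omega_1\wedge\omega_2$ generates $\Is^{-q-1}\Omega^2_X$ on $\hX$.
\end{lemma}
\begin{proof}
After refining, each $Y_i$ has an \'etale coordinate and there are retractions
$\rho_i\colon U_i\to Y_i$. The completion of $\Os(U_{ij})$ is then isomorphic to
$\Os(Y_{ij})[[u]]$.

Let $\alpha_i$ be closed $1$-forms on $U_i$, with poles along $Y$, whose
differences $\alpha_i-\alpha_j$ are regular and pull back to zero on $Y$.
Integrating with respect to $u$, we get $\alpha_i-\alpha_j=d\psi_{ij}$ for a
unique formal function $\psi_{ij}$ vanishing on $Y$. By uniqueness, $\psi$ is a
cocycle. We claim that
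\begin{equation}\label{eq:psi}
\psi_{ij}\;=\;r_0\log(1+\tau_{ij})+\sum_{l>-q/e,\ l\ne0}r_l\,(t_i^l-t_j^l)+b_i-b_j\;,
\end{equation}
with $r_l\in K$ and with formal functions $b_i$ vanishing on $Y$. Indeed, by
\eqref{eq:indicial}, the cocycle multiplying $r_l$ vanishes modulo $\Is^{el+q}$,
and its class generates $H^1(Y,L^{el+q})$. This also holds for $l=0$. These are
all the non-zero groups $H^1(Y,L^m)$ with $m\ge1$, so \eqref{eq:psi} can be
solved order by order. Differentiating, we see that the forms
\begin{equation}
\alpha_i-db_i-S(t_i)\,dt_i/t_i
\end{equation}
glue, for some $S\in K((t))$ with a pole of order less than $q/e$.

To define $\omega_1$ we take $\alpha_i=\rho_i^*\omega$, where $\omega$ is a
non-zero regular form on $Y$. To define $\omega_2$, observe that
$\chi_{ij}:=t_i^{-q/e}-t_j^{-q/e}$ is a cocycle of regular functions. The map
$d\colon H^1(Y,\Os_Y)\to H^1(Y,\Omega^1_Y)$ is zero, by the degeneration of the
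Hodge--de Rham spectral sequence. Hence $d(\chi_{ij|Y})=\gamma_i-\gamma_j$ for
some forms $\gamma_i$ on $Y_i$, and we take
$\alpha_i=d(t_i^{-q/e})-\rho_i^*\gamma_i$.

On $U_i$ we now have $\omega_a=\beta_a+S_a(t_i)\,dt_i/t_i$ for $a=1,2$, with
$\beta_a$ regular. The pull-back of $\beta_1$ to $Y$ is $\omega$, which vanishes
nowhere. The pole of $S_2$ has order exactly $q/e$, and that of $S_1$ has smaller
order. The leading term of $\omega_1\wedge\omega_2$ is thus
$S_2(t_i)\,\beta_1\wedge dt_i/t_i$, which generates $\Is^{-q-1}\Omega^2_X$.
\end{proof}

\begin{proposition}\label{prop:elliptic}
The pair $(X,Y)$ satisfies the formal principle with convergence.
\end{proposition}
\begin{proof}
We first show that the map $\As(\Os/\Is^{l+q})\to\As(\Os/\Is^l)$ is zero for all
$l\ge1$. For $l=1$ this is Lemma~\ref{lem:functions} with $\mu=0$. For $l>1$,
this case shows that every element of $\As(\Os/\Is^{l+q})$ lies in
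$\As(\Is/\Is^{l+q})\cong\As(\Os/\Is^{l-1+q})$, and we conclude by induction.

The forms of Lemma~\ref{lem:forms} define an injective map
$\varphi\colon\Theta\to\Es:=(\Is^{-q-1})^{\oplus2}$ on $\hX$. By Cramer's rule its
image contains $\Is^{q+1}\Es$, so
$\varphi^{-1}(\Is^{q+2}\Es)\subset\Is\Theta$. Set $k:=2q+2$ and
$\Gs:=\Theta/\varphi^{-1}(\Is^{q+2}\Es)$. We have maps
\begin{equation}
\Theta/\Is^k\Theta\longrightarrow\Gs\longrightarrow\Theta/\Is\Theta\;,
\qquad\Gs\hookrightarrow\Es/\Is^{q+2}\Es\;.
\end{equation}
The map $\As(\Theta/\Is^k\Theta)\to\As(\Es/\Is^{q+2}\Es)$ factors through
$\As(\Es/\Is^k\Es)$, so it is zero by the first paragraph. By left exactness,
$\As(\Theta/\Is^k\Theta)\to\As(\Gs)$ is zero. This proves \condFo.
\end{proof}

\subsection{The formal principle for smooth curves}

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth connected proper curve on a smooth surface $X$ over $K$. Then
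$(X,Y)$ satisfies the formal principle. It satisfies it with convergence if
$Y^2>0$, and also if $Y^2=0$ and $Y$ is not a formal fiber.
\end{theorem}
\begin{proof}
The curve $Y$ is projective. If $Y^2\ne0$, we apply
Proposition~\ref{prop:definite}. If $Y$ is a formal fiber, we apply
Proposition~\ref{prop:fiber}. If $Y^2=0$ and $L$ has infinite order, we apply
Corollary~\ref{cor:nontorsion}.

In the remaining case $L$ is torsion and $Y$ is of finite type. Since
$H^1(Y,L^q)\ne0$, the genus of $Y$ is positive. We conclude by
Proposition~\ref{prop:elliptic} if it is $1$, and by
Proposition~\ref{prop:finite} if it is at least $2$.
\end{proof}

\begin{corollary}\label{cor:arnold}
Let $Y$ be an elliptic curve on a smooth surface $X$, whose normal bundle has
degree zero and infinite order. Then a neighborhood of $Y$ in $X$ is isomorphic
to a neighborhood of the zero section in the total space $X'$ of the normal
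bundle.
\end{corollary}
\begin{proof}
We have $H^1(Y,L^n)=0$ for all $n\ge1$, and $\Theta_Y\cong\Os_Y$. The extension
$\Os/\Is^2$ of $\Os_Y$ by $L$ is classified by $H^1(Y,\Theta_Y\otimes L)=0$, so
the first infinitesimal neighborhoods of $Y$ in $X$ and $X'$ are isomorphic. For
$n\ge2$, the obstruction to extending a morphism to $X'$ from $\Os/\Is^n$ to
$\Os/\Is^{n+1}$ lies in $H^1(Y,L^n\oplus L^{n-1})=0$. We obtain a formal morphism
which is an isomorphism to first order, hence a formal isomorphism. It
converges by Theorem~\ref{thm:main}.
\end{proof}

This applies for instance to a smooth plane cubic in the blow-up of $\PP^2$ at
nine of its points, whenever its normal bundle is not torsion.

\subsection{Some remarks about the assumptions}\label{sec:examples}

We show that neither the smoothness of $Y$ nor its codimension can be relaxed.
The first example is modeled on the complex surfaces of I.~Enoki \cite{Enoki}.

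\begin{proposition}
There are two smooth surfaces containing a nodal rational curve, whose formal
neighborhoods are isomorphic and whose analytic neighborhoods are not.
\end{proposition}
\begin{proof}
Fix $\lambda,c\in K$ with $|c|<1<|\lambda|$, and $\rho,r\in|K^\times|$ with
$|\lambda|r<\rho^2<1$. In the closed unit bidisk with coordinates $x,y$, set
$u:=xy$ and
\begin{gather*}
W_0:=\{|x|\le\rho,\ |y|\le\rho\}\;,\\
W_1:=\{|x|\ge\rho,\ |u|\le r\}\;,\qquad
W_2:=\{|y|\ge\rho,\ |u|\le|\lambda|r\}\;.
\end{gather*}
The sets $W_1$ and $W_2$ are disjoint. Let $X_c$ be obtained from
$W_0\cup W_1\cup W_2$ by gluing $W_1\cap\{|x|=1\}$ to $W_2\cap\{|y|=1\}$ through
the isomorphism $G_c$ given by
\begin{equation}
y\circ G_c=x^{-1}+c\;,\qquad u\circ G_c=\lambda u\;.
\end{equation}
This is a smooth surface. It is separated, because $x$, $x^{-1}+c$ and $u$
generate the affinoid algebra of the glued part. The curve $\{u=0\}$ is a
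projective line with two points identified. Its conormal bundle $L$ has degree
zero and gluing constant $\lambda^{\pm1}$, so $H^0(L^n)=0$ for $n\ge1$. Hence all
formal functions on $X_c$ are constant.

The series
\begin{equation}
\phi(u):=-c\sum_{m\ge1}\lambda^{m(m-1)/2}\,u^m
\end{equation}
satisfies $\phi(\lambda u)=\phi(u)/u+c$. Set $\kappa:=1-x\phi(u)/u$. This formal
function is congruent to $1+cx$ modulo $u$, so it is a unit. The formal
automorphism $H(x,y):=(x/\kappa,\,y\kappa)$ fixes $u$, and we have
$y\circ H=y-\phi(u)$ and $x^{-1}\circ H=x^{-1}-\phi(u)/u$. It follows that
$H\circ G_c=G_0\circ H$. Thus $H$ defines a formal isomorphism
$\hX_c\to\hX_0$.

The form $\Omega:=dx\wedge dy/xy$ is invariant under $G_0$, so it generates
$\Is^{-1}\Omega^2$ on $X_0$. One computes $H^*\Omega=\kappa^{-1}dx\wedge dy/xy$.
If $F$ were an isomorphism of analytic neighborhoods, then $F^*\Omega$ would be a
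constant multiple of $H^*\Omega$, and $\kappa$ would converge near the node. But
for $c\ne0$ the radius of convergence of $\phi$ is zero.
\end{proof}

The second example is a suspension, as in \cite{Arnold}, of a non-linearizable
germ of the kind found by M.~Herman and J.-C.~Yoccoz \cite{HY}.

\begin{proposition}
If the residue characteristic of $K$ is $p>0$, the formal principle fails for an
elliptic curve in a smooth threefold.
\end{proposition}
\begin{proof}
Choose $a\in\Z_p\setminus\Z$ with $\liminf_{n\to+\infty}|a-n|^{1/n}=0$. Set
$\lambda:=1+p^2$ and $\mu:=\lambda^a$, so that $|\mu-\lambda^n|=|p^2(a-n)|$. For
$c\in\{0,1\}$, let $X_c$ be the quotient of the product of $\mathbb{G}_m$ with the
open unit bidisk by the automorphism
\begin{equation}
(z,u,w)\;\longmapsto\;\bigl(pz,\ \lambda u,\ \mu w+c\,u^2/(1-u)\bigr)\;.
\end{equation}
It contains the Tate curve $Y=\{u=w=0\}$. The series
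$h(u):=\sum_{n\ge2}u^n/(\mu-\lambda^n)$ diverges, and
$H(z,u,w):=(z,u,w+h(u))$ defines a formal isomorphism $\hX_1\to\hX_0$.

Let $F$ be any formal isomorphism congruent to $H$ modulo the square of the ideal
of $Y$. The inverse image of $\{w=0\}$ under $F$ has an equation
$w+h(u)=\sum_{n\ge2}s_n(z)u^n$, where $s_n$ is analytic on $\mathbb{G}_m$ and
$\lambda^ns_n(pz)=\mu s_n(z)$. Since $\lambda^np^m\ne\mu$ for all $m\in\Z$, the
$s_n$ are zero. This inverse image is therefore the divergent surface
$\{w=-h(u)\}$, and $F$ is not convergent.
\end{proof}

\appendix

\section{Small divisors}\label{app}

\subsection{A counting lemma}

The following lemma is a variant of Siegel's argument \cite{Siegel}. Estimates of
this kind were used in the $p$-adic setting by Y.~Sibuya and S.~Sperber
\cite{SS}. For $\nu\ge1$, a \emph{splitting} of $\nu$ is a tuple
$(\nu_1,\dots,\nu_s)$, with $s\ge0$, such that $1\le\nu_r<\nu$ for all $r$ and
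$\nu_1+\dots+\nu_s\le\nu$.

\begin{lemma}\label{lem:siegel}
Let $B\ge1$ and let $Q$ be a product of polynomials $T+b$, with $b\ge0$ an
integer. Let $(A_\nu)_{\nu\ge1}$ be non-negative real numbers such that, for all
$\nu\ge1$,
\begin{equation}
A_\nu\;\le\;B\,|Q(\nu)|^{-1}\,\max\;
B^{\,\nu-(\nu_1+\dots+\nu_s)}A_{\nu_1}\cdots A_{\nu_s}\;,
\end{equation}
where the maximum is over the splittings of $\nu$. Then $A_\nu\le C^\nu$ for some
constant $C$.
\end{lemma}
\begin{proof}
It is enough to find numbers $w_\nu\le C^\nu$ such that, for every splitting,
\begin{equation}\label{eq:w}
|Q(\nu)|^{-1}\,w_{\nu_1}\cdots w_{\nu_s}\;\le\;w_\nu\;.
\end{equation}
Indeed, we then get $A_\nu\le B^{3\nu-1}w_\nu$ by induction. If $S$ denotes
$\nu_1+\dots+\nu_s$, the induction step amounts to $2+2S-s\le2\nu$. This holds
for $s=0$ because $\nu\ge1$, for $s=1$ because $S<\nu$, and for $s\ge2$ because
$S\le\nu$.

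Taking products, we may assume that $Q=T+b$. If the residue characteristic is
$0$, we take $w_\nu=1$. Assume that it is $p>0$. For $j\ge1$ and $\nu\ge0$, set
$q_j:=p^j/(b+1)$ and
\begin{equation}
\sigma_j(\nu):=\#\{1\le l\le\nu\ :\ p^j\mid l+b\}\;,\qquad
N_j(\nu):=\sigma_j(\nu)+2\max(0,\,\nu/q_j-1)\;.
\end{equation}
For $\nu\ge1$ we have $\sigma_j(\nu)\le(\nu+b)/p^j\le\nu/q_j$. Hence
$N_j(\nu)\le3\nu/q_j$, and $N_j(\nu)=0$ for $\nu<q_j$. Let
$\epsilon:=\sigma_j(\nu)-\sigma_j(\nu-1)$, which is $1$ if $p^j$ divides $\nu+b$
and $0$ otherwise. We claim that every splitting satisfies
\begin{equation}\label{eq:N}
\epsilon+N_j(\nu_1)+\dots+N_j(\nu_s)\;\le\;N_j(\nu)\;.
\end{equation}
We may discard the $\nu_r$ that are smaller than $q_j$. If then $s\le1$, the
claim follows from $\epsilon+N_j(\nu-1)\le N_j(\nu)$. Assume that $s\ge2$. Two
intervals of integers of the same length contain the same number of elements of
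a residue class, up to $1$. Hence $\sum_r\sigma_j(\nu_r)\le\sigma_j(\nu)+s-1$, and
the left-hand side of \eqref{eq:N} is at most
\begin{equation}
\sigma_j(\nu)+s+2\nu/q_j-2s\;\le\;\sigma_j(\nu)+2\nu/q_j-2\;\le\;N_j(\nu)\;.
\end{equation}
This proves \eqref{eq:N}. Summing over $j$, we see that
$w_\nu:=|p|^{-\sum_jN_j(\nu)}$ satisfies \eqref{eq:w}. Finally,
$\sum_jN_j(\nu)\le3(b+1)\nu/(p-1)$.
\end{proof}

\end{document}
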